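\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}[sat]{Lemma}
\newtheorem{prop}[sat]{Proposition}
\newtheorem{defi}{Definition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\BP}{\mathbb P}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CL}{\mathcal L}
\newcommand{\CT}{\mathcal T}
\newcommand{\FF}{\mathfrak f}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Liouville}{Liouv}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

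\title{You can hear the universal cover of a hyperbolic marimba}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Battista and Souto proved that a generic orientable hyperbolic surface with a labeled simple multicurve is determined by its Euler characteristic and by the melodies which random geodesics play when they cross the multicurve. We give a short proof, by showing that the melodies always determine the preimage of the multicurve in the hyperbolic plane. Their other two main theorems follow as well, and so does the commensurability of surfaces with the same melodies.
\end{abstract}

\maketitle

\section{Introduction}
For closed hyperbolic surfaces, Kac's question on hearing shapes \cite{Kac} has two answers. There are non-isometric surfaces with the same spectrum, as Vign\'eras \cite{Vigneras} and Sunada \cite{Sunada} showed, but by a theorem of Wolpert \cite{Wolpert} the spectrum does determine a generic surface. Battista and Souto \cite{BS} recently found the same picture for a more literal kind of hearing, in which a geodesic sounds a note whenever it runs into one of finitely many curves. The purpose of this note is to give a simpler proof of their theorems.

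We begin with their definitions. A {\em hyperbolic marimba} $(X,\Gamma)$ consists of a closed connected hyperbolic surface $X$, possibly non-orientable, and a non-empty collection $\Gamma$ of disjoint simple closed geodesics labeled by distinct notes. Isometries of marimbas must respect the curves and their labels. The {\em melody} of $v\in T^1X$ records the times at which the unit speed geodesic $\rho_v$ with initial vector $v$ meets $\Gamma$, and the note it meets at each of them.

\begin{defi}
A {\em motif} $\mu=[(\eta_i),(t_i),\epsilon]$ is given by notes $\eta_0,\dots,\eta_k$, times $0<t_1<\dots<t_k$ and a tolerance $\epsilon>0$. A geodesic {\em plays $\mu$ at time $t$} if it has consecutive meetings with $\Gamma$ at times $t<t+s_1<\dots<t+s_k$, with notes $\eta_0,\dots,\eta_k$ and with $s_i\in[t_i,t_i+\epsilon]$.
\end{defi}

The {\em frequency} of $\mu$ is the value taken for almost every $v\in T^1X$ by the limit
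\begin{equation}\label{eq frequency}
\FF^{(X,\Gamma)}_\mu=\lim_{T\to\infty}\frac1T\,\#\{t\in[0,T]\mid\rho_v\text{ plays }\mu\text{ at time }t\},
\end{equation}
see Lemma \ref{lem frequency} below.

\begin{defi}
Two marimbas with the same set of notes are {\em isomelodic} if each motif has the same frequency in both.
\end{defi}

The three main theorems of \cite{BS} are the following, numbered as they are there.

\begin{sat}[Battista--Souto]\label{sat measure}
Marimbas $(X,\Gamma)$ and $(X',\Gamma')$ are isomelodic exactly when there is an absolutely continuous map $\Phi:U\to T^1X'$, defined on a set $U\subset T^1X$ of full measure, such that $v$ and $\Phi(v)$ have the same melody for all $v\in U$.
\end{sat}

Absolute continuity means that $\Phi$ is measurable and that preimages of null sets are null.

\begin{sat}[Battista--Souto]\label{sat finite}
Let $(X,\Gamma)$ be an orientable marimba. Up to isometry, only finitely many orientable marimbas $(X',\Gamma')$ with $\chi(X')=\chi(X)$ are isomelodic to it.
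\end{sat}

\begin{sat}[Battista--Souto]\label{sat generic}
Let $(X,\Gamma)$ be an orientable marimba with $X$ generic. Every orientable marimba $(X',\Gamma')$ with $\chi(X')=\chi(X)$ which is isomelodic to $(X,\Gamma)$ is isometric to it.
\end{sat}

Here {\em generic} means outside a null subset of moduli space. This subset will not depend on $\Gamma$.

Theorem \ref{sat generic} is the hardest of the three and our main target. The only earlier proof we know is the one in \cite{BS}. It first extracts the orthospectrum of $X\setminus\Gamma$ from the melodies. It then recovers $X\setminus\Gamma$ through a generic rigidity theorem of Le Quellec \cite{LeQuellec}, which has to be extended with the help of the rigidity of the arc complex \cite{IM}. Finally it finds the twist along $\Gamma$ by a version of Wolpert's argument. We will need none of these steps. Instead, we derive all three theorems from a statement which assumes nothing about genericity, orientability or Euler characteristic.

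\begin{sat}\label{sat pattern}
If $(X,\Gamma)$ and $(X',\Gamma')$ are isomelodic, then some isometry of $\BH^2$ maps the preimage of $\Gamma$ onto the preimage of $\Gamma'$, preserving labels.
\end{sat}

The symmetry group of such a preimage is discrete. Theorem \ref{sat pattern} thus places both fundamental groups in a single lattice, with the same index if $\chi(X)=\chi(X')$. A lattice has finitely many subgroups of a given index, which gives Theorem \ref{sat finite}. A generic surface group lies in no larger Fuchsian group, apart from the hyperelliptic one in genus $2$, and this gives Theorem \ref{sat generic}.

\begin{bem}
In particular, the surfaces underlying isomelodic marimbas are commensurable, so the answer to \cite[Question 3]{BS} is negative. In Section \ref{sec consequences} we also answer \cite[Question 1]{BS}.
\end{bem}

The closest precedent for Theorem \ref{sat pattern} is \cite[Section 5.5]{BS}, where Battista and Souto build isomelodic marimbas as covers of a common orbifold and ask whether there are other examples. Orbifold covers also account for the failure of rigidity in the work of Erlandsson, Leininger and Sadanand on hyperbolic cone metrics and billiards \cite{ELS}. Passing from real measurements to a complex variety, as we do below, is an established method in distance geometry, see for instance \cite{GTT}. The generic maximality of surface groups goes back to Greenberg \cite{Greenberg} and Singerman \cite{Singerman}, and we reproduce the dimension count behind it.
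\medskip

The note is organized as follows. In Section \ref{sec prelim} we show that the times at which a geodesic crosses finitely many lifts of $\Gamma$ are reproduced exactly in any isomelodic marimba. Section \ref{sec projective} contains the main idea. The exponentials of twice these times are, up to a common factor, rational functions of the two endpoints of the geodesic. We may therefore move one endpoint to the end of a lift, and what remains is a conic from which the other lifts can be read off. In Section \ref{sec pattern} we pass from finitely many lifts to all of them. Sections \ref{sec consequences} and \ref{sec generic} deduce the three theorems. No result of \cite{BS} is used.

\section{Preliminaries on frequencies and patterns}\label{sec prelim}
This section collects the little ergodic theory and hyperbolic geometry that we need. Background can be found in \cite{Bekka} and \cite{Beardon}.

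\subsection{Frequencies}
Given a motif $\mu$, let $N_\mu(v)$ be the number of $t\in[0,1)$ at which $\rho_v$ plays $\mu$. Let $\Liouville_X$ be the Liouville probability measure on $T^1X$.

\begin{lem}\label{lem frequency}
For almost every $v$, the limit \eqref{eq frequency} exists and equals $\int N_\mu\,d\Liouville_X$.
\end{lem}
\begin{proof}
Discard the null set of vectors tangent to $\Gamma$. Since $\Gamma$ has an embedded collar, the time between two notes is bounded away from $0$. Hence the measurable function $N_\mu$ is bounded, and the count in \eqref{eq frequency} differs from $\int_0^TN_\mu(\dot\rho_v(t))\,dt$ by a bounded amount. The geodesic flow is ergodic, so Birkhoff's theorem gives the claim.
\end{proof}

\subsection{Patterns}
Write $X=G\bs\BH^2$. A {\em line} is a complete unparametrized geodesic in $\BH^2$. The {\em pattern} $\CL$ of $(X,\Gamma)$ is the set of lines which cover components of $\Gamma$, each labeled by its note. A {\em copy} of $\CL$ is its image under an isometry of $\BH^2$, which may reverse orientation. Membership, inclusion and equality of patterns always take labels into account. For a second marimba $(X',\Gamma')$ we write $G'$ and $\CL'$.

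We will use two standard properties.
\begin{itemize}
\item[(P1)] A compact set meets only finitely many lines of $\CL$. Distinct lines of $\CL$ are {\em ultraparallel}: they are disjoint and share no endpoint, and so have a unique common perpendicular.
\item[(P2)] For every finite $F\subset\CL$ and every open half-plane, there is $g\in G$ such that all lines of $gF$ lie in that half-plane.
\end{itemize}
For (P2), recall that the pairs of fixed points of hyperbolic elements of $G$ are dense in $\partial\BH^2\times\partial\BH^2$ \cite[Section 5.3]{Beardon}. Take a high power of an element whose attracting point is interior to the ideal boundary of the half-plane and whose repelling point is not an endpoint of a line of $F$.

\begin{lem}\label{lem finite}
Only finitely many copies of $\CL$ contain two given ultraparallel labeled lines $A$ and $B$. Moreover, $G$ has finite index in the group $\widehat G$ of all isometries preserving $\CL$. In particular, $\widehat G$ is discrete and finitely generated.
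\end{lem}
\begin{proof}
Let $S$ be the set of isometries $\phi$ with $\phi A,\phi B\in\CL$, and fix a segment from $A$ to $B$. After composing $\phi\in S$ with an element of $G$, we may assume that it maps this segment into a fixed compact set. By (P1) this leaves finitely many possibilities for the ordered pair $(\phi A,\phi B)$, and each is realized by at most two isometries. So $S$ is a finite union of cosets $G\phi$.

The copies containing $A$ and $B$ are the $\phi^{-1}\CL$ with $\phi\in S$, and $\phi^{-1}\CL$ depends only on $G\phi$. This proves the first claim. For the second, choose $A,B\in\CL$, so that $\widehat G\subset S$.
\end{proof}

\subsection{Chains and rhythms}
Join two distinct lines of $\CL$ by a geodesic segment, and list in order all lines $L_0,\dots,L_n$ of $\CL$ which the segment meets. We call this list a {\em chain}. Its intermediate lines are exactly those separating $L_0$ from $L_n$, so every segment from $L_0$ to $L_n$ gives the same list. There are countably many chains.

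A unit speed geodesic which crosses $L_0$ at time $s_0=0$, and $L_n$ afterwards, crosses each $L_i$ at a single time $s_i$. We call $(s_1,\dots,s_n)$ a {\em rhythm} of the chain.

\begin{lem}\label{lem rhythm}
If $(X,\Gamma)$ and $(X',\Gamma')$ are isomelodic, then every rhythm of a chain in $\CL$ is also a rhythm of some chain in $\CL'$ with the same sequence of notes.
\end{lem}
\begin{proof}
Let the geodesic $\rho$ produce the rhythm $(s_i)$, and let $(\eta_i)$ be the notes of the chain. For $0<\epsilon<s_1$ consider the motif $\mu=[(\eta_i),(s_i-\epsilon),2\epsilon]$. Crossing times vary continuously with the geodesic, so $N_\mu\ge1$ near the projection of $\dot\rho(-\frac12)$. By Lemma \ref{lem frequency}, $\mu$ has positive frequency in $(X,\Gamma)$, and hence in $(X',\Gamma')$. Therefore some geodesic $\rho_\epsilon$ in $\BH^2$ crosses a chain of $\CL'$ with notes $(\eta_i)$ at times within $\epsilon$ of the $s_i$.

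Using $G'$, we can keep $\rho_\epsilon(0)$ in a fixed compact set. By (P1), only finitely many chains then occur. Along some sequence $\epsilon\to0$ the chain is thus a fixed one, $L'_0,\dots,L'_n$, and $\rho_\epsilon$ converges to a geodesic $\rho'$. This geodesic satisfies $\rho'(s_i)\in L'_i$ for all $i$.
\end{proof}

\section{A little bit of projective geometry}\label{sec projective}
We now show that the position of the lines in a chain can be heard, at the cost of giving up the first line.

\begin{prop}\label{prop chain}
Suppose that $(X,\Gamma)$ and $(X',\Gamma')$ are isomelodic. Let $L_0,\dots,L_n$ be a chain in $\CL$ such that no line is perpendicular to all of $L_1,\dots,L_n$. Then some copy of $\CL'$ contains $L_1,\dots,L_n$.
\end{prop}

Let $\BP^1$ be the complex projective line. A subset of $(\BP^1)^k$ is {\em algebraic} if it is the common zero set of polynomials which are homogeneous in the coordinates of each factor. We will use the main theorem of elimination theory \cite[Chapter 1, Section 5.2]{Shafarevich} in the following form: {\em the projection of an algebraic subset of $(\BP^1)^k$ to the product of some of the factors is algebraic.}

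\subsection*{Lines as quadratic forms}
We work in the upper half-plane, so that $\partial\BH^2$ is the set of real points of $\BP^1$. As is classical, we represent a line $L$ by a real binary quadratic form $Q(u,w)$, unique up to a factor, whose two zeros in $\BP^1$ are the endpoints of $L$. Points of $\BP^1$ and vectors in $\BC^2$ representing them are denoted by the same letter.

\begin{lem}\label{lem time}
Let $\rho$ be a unit speed geodesic in $\BH^2$. Its backward and forward endpoints have representatives $x,y\in\BR^2$ such that, whenever $\rho$ crosses a line with form $Q$ at time $s$,
$$e^{2s}=-\frac{Q(x)}{Q(y)}.$$
\end{lem}
\begin{proof}
Write $\rho(t)=M(ie^t)$ with $M\in\SL_2\BR$, and let $y$ and $x$ be the first and second columns of $M$. If $\rho$ crosses $L$, then $M^{-1}L$ is a semicircle with endpoints $z_-<0<z_+$, and it meets the imaginary axis at height $e^s=\sqrt{-z_-z_+}$. The numbers $z_\pm$ are the roots of the polynomial $z\mapsto Q(zy+x)$, whose leading coefficient is $Q(y)$ and whose constant term is $Q(x)$.
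\end{proof}

\begin{proof}[Proof of Proposition \ref{prop chain}]
Let $Q_i$ be the form of $L_i$. By (P1), no two of these forms have a common zero in $\BP^1$, and the hypothesis forces $n\ge3$.

Moreover, $Q_1,\dots,Q_n$ span the three-dimensional space of quadratic forms. Indeed, in coordinates in which the common perpendicular of $L_1$ and $L_2$ is the imaginary axis, $Q_1$ and $Q_2$ have the same span as $u^2$ and $w^2$. A line whose form is in this span has endpoints $\pm r$ and is perpendicular to the imaginary axis. By hypothesis, one of $L_3,\dots,L_n$ is not.
\smallskip

{\em Step 1: choosing a chain in $\CL'$.} Consider a chain $L'_0,\dots,L'_n$ in $\CL'$ with the same notes as ours, and with forms $Q'_i$. Associate to it the algebraic set $Z\subset(\BP^1)^4$ of those $(x,y,x',y')$ for which the rows of
\begin{equation}\label{eq matrix}
\begin{pmatrix}
Q_0(x)Q'_0(y')&\cdots&Q_n(x)Q'_n(y')\\
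Q_0(y)Q'_0(x')&\cdots&Q_n(y)Q'_n(x')
\end{pmatrix}
\end{equation}
are linearly dependent. Each row has at most two vanishing entries, and $n\ge3$. So on $Z$ the two rows are non-zero multiples of each other.

Let $x$ and $y$ be the endpoints of a geodesic which crosses first $L_0$ and then $L_n$. Lemma \ref{lem rhythm} provides a chain in $\CL'$ as above and a geodesic, with endpoints $x'$ and $y'$, which crosses it at the same times. By Lemma \ref{lem time}, suitable representatives satisfy $Q_i(x)/Q_i(y)=Q'_i(x')/Q'_i(y')$ for all $i$. Hence $(x,y,x',y')$ lies in the set $Z$ of that chain.

The projections of the countably many sets $Z$ to the first two factors thus cover a non-empty open subset of $\BR^2$. These projections are algebraic, and a proper algebraic subset of $\BP^1\times\BP^1$ meets $\BR^2$ in a set of measure zero. Consequently, there is a chain whose set $Z$ projects {\em onto} $\BP^1\times\BP^1$. We fix this chain.
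\smallskip

{\em Step 2: moving $x$ to an end of $L_0$.} Let $a$ be a zero of $Q_0$. For every $y$ with $Q_0(y)\ne0$, Step 1 gives a point $(a,y,x',y')\in Z$. At this point the upper left entry of \eqref{eq matrix} vanishes, and hence so does the lower left one. This means that $x'$ is one of the two zeros of $Q'_0$. For one of them, call it $a'$, the set
$$\{y\in\BP^1\mid(a,y,a',y')\in Z\text{ for some }y'\in\BP^1\}$$
is therefore infinite. It is the projection of an algebraic set, so it is all of $\BP^1$.

Rescaling the forms does not change $Z$. Having fixed representatives of $a$ and $a'$, we may thus assume that $Q_i(a)=Q'_i(a')=1$ for $i=1,\dots,n$. Define holomorphic maps $q,q':\BP^1\to\BP^{n-1}$ by
$$q=[Q_1:\dots:Q_n],\qquad q'=[Q'_1:\dots:Q'_n].$$
At a point $(a,y,a',y')\in Z$, the last $n$ columns of \eqref{eq matrix} say that $q(y)=q'(y')$. We have shown that $q(\BP^1)\subset q'(\BP^1)$.
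\smallskip

{\em Step 3: reading the lines off the conic.} Since $Q_1,\dots,Q_n$ span all quadratic forms, $q$ is the map $[u:w]\mapsto[u^2:uw:w^2]$ followed by a linear embedding. It is thus an isomorphism onto a smooth plane conic. The image of $q'$ contains this conic, so it does not lie in a projective line. Hence $Q'_1,\dots,Q'_n$ also span all quadratic forms, and $q'$ is an isomorphism onto the same conic.

It follows that $\phi=(q')^{-1}\circ q$ is an automorphism of $\BP^1$, that is, a M\"obius transformation. From $q'\circ\phi=q$ we see that $\phi$ sends the zeros of $Q_i$ to those of $Q'_i$ for $i=1,\dots,n$. In particular it sends at least three real points to real points. So it preserves $\partial\BH^2$, where it agrees with the boundary map of an isometry of $\BH^2$. This isometry sends $L_i$ to $L'_i$ for $i=1,\dots,n$, and the preimage of $\CL'$ under it is the desired copy.
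\end{proof}

\section{Proof of Theorem \ref{sat pattern}}\label{sec pattern}
In the language of Section \ref{sec prelim}, the statement to be proved reads as follows.

\begin{named}{Theorem \ref{sat pattern}}
If $(X,\Gamma)$ and $(X',\Gamma')$ are isomelodic, then $\CL$ is a copy of $\CL'$.
\end{named}

Call a finite sequence of lines {\em nested} if they bound a strictly decreasing sequence of open half-planes. Any line in the last half-plane prolongs the sequence, and a segment from the first line to the last meets all the others.

\begin{proof}
By (P2), every half-plane contains a line of $\CL$. So there is a nested sequence $L_0,A,B,C$ in $\CL$, and we can take $C$ in a half-plane which misses the line perpendicular to $A$ and $B$. Then $A$, $B$ and $C$ have no common perpendicular. By Lemma \ref{lem finite}, the copies of $\CL'$ which contain $A$ and $B$ form a finite list $\CL_1,\dots,\CL_m$.

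We claim that $\CL\subset\CL_j$ for some $j$. Suppose not, and let $F\subset\CL$ consist of $A$, $B$ and one line from each $\CL\setminus\CL_j$. No copy of $\CL'$ contains $F$. Since isometries permute the copies, none contains $gF$ for any $g\in G$. As $gF\subset\CL$, property (P2) shows that every half-plane contains a line of $\CL\setminus\CL_j$, for each $j$. We can therefore prolong our sequence to a nested sequence
$$L_0,A,B,C,M_1,\dots,M_m\qquad\text{with }M_j\in\CL\setminus\CL_j.$$
Apply Proposition \ref{prop chain} to the chain from $L_0$ to the last of these lines. We obtain a copy of $\CL'$ containing $A$, $B$ and all the $M_j$. Since it contains $A$ and $B$ it is some $\CL_j$, which contradicts $M_j\notin\CL_j$. The claim is proved.

The claim also holds with the two marimbas exchanged, so there are isometries $\phi$ and $\psi$ with $\CL\subset\phi\CL'\subset\psi\CL$. The copies $\CL\subset\psi\CL\subset\psi^2\CL\subset\cdots$ all contain $A$ and $B$. By Lemma \ref{lem finite} we have $\psi^k\CL=\psi^{k+1}\CL$ for some $k$. Hence $\CL=\psi\CL$, and so $\CL=\phi\CL'$.
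\end{proof}

\section{Proofs of Theorems \ref{sat measure} and \ref{sat finite}}\label{sec consequences}
Fix $(X,\Gamma)$, together with $G$, $\CL$ and the discrete group $\widehat G$ of Lemma \ref{lem finite}. If $(X',\Gamma')$ is isomelodic to $(X,\Gamma)$, then by Theorem \ref{sat pattern} we can choose the covering $\BH^2\to X'$ in such a way that
\begin{equation}\label{eq common}
\CL'=\CL,\qquad\text{and hence}\qquad G,G'\subset\widehat G.
\end{equation}
The marimba $(X',\Gamma')$, labels included, is then the quotient of $(\BH^2,\CL)$ by $G'$, so it is determined by the subgroup $G'$. If $\chi(X')=\chi(X)$, then the two surfaces have the same area, and therefore
\begin{equation}\label{eq index}
[\widehat G:G']=[\widehat G:G].
\end{equation}

\begin{proof}[Proof of Theorem \ref{sat measure}]
Suppose that $\Phi$ exists, and fix a motif. By Lemma \ref{lem frequency} and absolute continuity, for almost every $v\in U$ the melodies of $v$ and $\Phi(v)$ compute its frequencies in $(X,\Gamma)$ and $(X',\Gamma')$ respectively. The melodies agree, so the frequencies do.

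Conversely, suppose that the marimbas are isomelodic and arrange \eqref{eq common}. An open fundamental polygon $D$ for $G$ projects bijectively onto an open set $V\subset X$ of full measure. The composition $V\to D\to X'$ is a local isometry, so its differential $\Phi:T^1V\to T^1X'$ is absolutely continuous. The vectors $v$ and $\Phi(v)$ have a common lift to $T^1\BH^2$. Since $\CL=\CL'$, they have the same melody.
\end{proof}

\begin{bem}
The proof also gives the converse of Theorem \ref{sat pattern}. Moreover, if $\chi(X')=\chi(X)$ then $\Phi$ can be chosen measure preserving, as asked in \cite[Question 1]{BS}. Indeed, let $P$ be an open fundamental polygon for $\widehat G$. By \eqref{eq index} there are equally many representatives $a_1,\dots,a_d$ of $G\bs\widehat G$ and $b_1,\dots,b_d$ of $G'\bs\widehat G$. The polygons $a_iP$ tile $X$ and the polygons $b_iP$ tile $X'$. Over $a_iP$, define $\Phi$ to be the differential of $b_ia_i^{-1}$, an isometry which preserves $\CL$.
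\end{bem}

\begin{proof}[Proof of Theorem \ref{sat finite}]
By \eqref{eq common} and \eqref{eq index}, each of the marimbas in question is determined up to isometry by a subgroup of $\widehat G$ of index $[\widehat G:G]$. A finitely generated group has only finitely many subgroups of a given finite index.
\end{proof}

Orientability played no role here, so Theorem \ref{sat finite} holds without it.

\section{Generic uniqueness}\label{sec generic}
It remains to prove Theorem \ref{sat generic}. The only genericity property we need is the following known case of the results of Greenberg \cite{Greenberg} and Singerman \cite{Singerman}.

\begin{lem}\label{lem maximal}
Let $X=G\bs\BH^2$ be a generic closed orientable hyperbolic surface of genus $g$. If $H\subset\PSL_2\BR$ is a discrete group which properly contains $G$, then $g=2$, $[H:G]=2$, and the orbifold $H\bs\BH^2$ has genus $0$.
\end{lem}
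\begin{proof}
For the moment let $X$ be any point of the Teichm\"uller space $\CT_g$, and let $H\subset\PSL_2\BR$ be discrete and contain $G$ properly. The index $d=[H:G]\ge2$ is finite. Say that $H\bs\BH^2$ has genus $h$ and cone points of orders $m_1,\dots,m_r\ge2$. The Teichm\"uller space $\CT(H)$ is a manifold of real dimension $6h-6+2r$, and restricting representations to $G$ gives a smooth map $\CT(H)\to\CT_g$ whose image contains $X$.

This map is determined by the signature of $H$ and by a homomorphism from the genus $g$ surface group to the abstract group with that signature. So only countably many such maps occur. The images of those with $\dim\CT(H)<6g-6$ form a null subset of $\CT_g$, invariant under the mapping class group. We assume that $X$ avoids it.

The Riemann--Hurwitz formula gives
$$2g-2=d\Big(2h-2+\sum_{i=1}^r\big(1-\tfrac1{m_i}\big)\Big)\ge4h-4+r,$$
and equality requires $d=2$. It follows that
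$$6g-6\le\dim\CT(H)=2(4h-4+r)+2-2h\le4g-2-2h\le6g-6,$$
where the last inequality holds because $g\ge2$. Equality throughout forces $d=2$, $h=0$ and $g=2$.
\end{proof}

\begin{named}{Theorem \ref{sat generic}}
Let $(X,\Gamma)$ be an orientable marimba with $X$ generic. Every orientable marimba $(X',\Gamma')$ with $\chi(X')=\chi(X)$ which is isomelodic to $(X,\Gamma)$ is isometric to it.
\end{named}
\begin{proof}
Arrange \eqref{eq common}. It suffices to show that $G'=G$. Both surfaces are orientable, so $G$ and $G'$ lie in the discrete group $H=\widehat G\cap\PSL_2\BR$, and by \eqref{eq index} they have the same index in it. If this index is $1$ we are done.

Otherwise, by Lemma \ref{lem maximal}, the index is $2$ and $H\bs\BH^2$ has genus $0$, so that $H$ is generated by elliptic elements. Each of $G$ and $G'$ is the kernel of a homomorphism $H\to\BZ/2\BZ$. Neither kernel contains an elliptic element, so both homomorphisms send every elliptic generator to $1$. They are therefore equal, and $G'=G$.
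\end{proof}

\end{document}
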